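\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\check{C}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\regnum}{reg-num}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\link}{link}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal bounds on the degrees of syzygies]{Multigraded regularity: optimal bounds on the degrees of syzygies}
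\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated module over a positively $\ZZ^r$-graded polynomial ring. Sidman, Van Tuyl and Wang bounded the degrees of the syzygies of $M$ by coarsening the grading and extracting a regularity number from the Maclagan--Smith regularity set. We determine exactly which syzygy degrees are compatible with the whole regularity set of one coarsening, and which are compatible with the regularity numbers of all coarsenings. The main tool is a comparison of Tor with local cohomology that has the bound of Botbol and Chardin as a special case. For a weighted polynomial ring we also find all relations between the maximal shifts and the $a$-invariants of a module.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x_1,\ldots,x_n]$ be a polynomial ring over a field, let $\m=\langle x_1,\ldots,x_n\rangle$, and let $M$ be a finitely generated graded $S$-module. In the standard grading, the minimal $i$th syzygies of $M$ have degree at most $\reg(M)+i$ (see \cite{EG}). The first summand is read off from the local cohomology modules $H^j_\m(M)$. The second is the degree of the $i$th syzygies of the residue field.

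Suppose now that $S$ is positively $\ZZ^r$-graded with $\deg(x_l)=\ba_l$. A vector $\bv\in\ZZ^r$ with all $d_l=\ba_l\cdot\bv$ positive coarsens this to a $\ZZ$-grading. The theory of Maclagan and Smith \cite{MS} then attaches to $M$ a set $\reg_\bv(M)\subseteq\ZZ$. The regularity number $\regnum_\bv(M)$ is the point from which this set contains every integer. The main theorem of Sidman, Van Tuyl and Wang \cite[Theorem 3.7 and Corollary 3.11]{SVW} says that the degree $\ba$ of a minimal $i$th syzygy satisfies
\begin{equation}\label{eq:SVW}
\ba\cdot\bv\le \regnum_\bv(M)+is_\bv+c_\bv-1,
\end{equation}
where $c_\bv=\lcm(d_1,\ldots,d_n)$ and $s_\bv=\max\{nc_\bv-\sum d_l,\,c_\bv\}$. Our aim is to replace \eqref{eq:SVW} by bounds that cannot be improved. We first recall what has been proved elsewhere.

For $\ZZ$-gradings, Derksen \cite{D} bounded the degrees of the syzygies of a Cohen--Macaulay module by its $a$-invariant plus a sum of weights. Symonds \cite{Sy} showed that the regularity of Benson \cite{B} determines the last row of the Betti table. Brown and Erman \cite{BE} introduced Koszul regularity and obtained a bound for each homological degree that also takes depth into account. All of these results bound the degrees from above by a single number.

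Botbol and Chardin \cite[\S3.1]{BC} worked with sets of degrees. Write $\Supp N$ for the set of degrees in which a graded module $N$ is nonzero, $\ba_I=\sum_{l\in I}\ba_l$, and $E_i=\{\ba_I : |I|=i\}=\Supp\Tor_i^S(k,k)$. For cohomology supported at $\m$, their result is
\begin{equation}\label{eq:BC}
\Supp\Tor^S_i(M,k)\subseteq\bigcup_{j\ge0}\bigl(\Supp H^j_\m(M)+E_{i+j}\bigr).
\end{equation}
This already allows one to replace $is_\bv$ in \eqref{eq:SVW} by the sum of the $i$ largest $d_l$. For standard multigradings, Chardin and Holanda \cite{CH} showed that the supports of Tor and of local cohomology determine one another, after one takes the union over all homological degrees and closes downward. However, \eqref{eq:BC} does not capture all that local cohomology says about syzygies.

\begin{ex}\label{ex:intro}
Give $S=k[x_1,x_2,y,z]$ the weights $(1,1,c,c)$ with $c\ge3$, and let $M=S/\langle x_1^2,x_1x_2,x_1y^N\rangle$ with $N\ge4$. For the first syzygies, \eqref{eq:SVW} allows $(N+1)c$ degrees. We shall see in Example \ref{ex:computation} that the regularity set leaves at most $2(N+c)$. In particular it excludes the degrees $3+\nu c$ with $2\le\nu\le N-2$. These are all allowed by \eqref{eq:BC}, even though \eqref{eq:BC} uses the exact support of each local cohomology module.
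\end{ex}

Our basic result, Theorem \ref{thm:main}, is that for \emph{all} positive integers $u_1,\ldots,u_n$,
\[
\Supp\Tor^S_i(M,k)\subseteq\bigcup_{I,L}\Bigl(\Supp H^{|L|}_\m(M)+\ba_I+\sum_{l\in L}u_l\ba_l\Bigr),
\]
where $I,L\subseteq\{1,\ldots,n\}$ satisfy $|I|=i$ and $u_l>1$ for $l\in I\cap L$. The case $u_1=\cdots=u_n=1$ is \eqref{eq:BC}. There is also a version over any graded quotient of $S$. The proof adjoins Koszul variables one at a time to the \v{C}ech--Koszul double complex used in \cite{BC}, and then applies a discrete intermediate value argument.

We obtain three optimal forms of \eqref{eq:SVW}, according to the information that is given.
\begin{enumerate}
\item \emph{The regularity set of one coarsening} (Theorem \ref{thm:set}). A minimal $i$th syzygy has $\bv$-degree $p+\ba_I\cdot\bv$, where $|I|=i$, the module $M$ is nonzero in $\bv$-degree $p$, and $p-c_\bv\notin\reg_\bv(M)$. Every such degree occurs for a module with the same data. We also find the exact answer for modules of positive depth.
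\item \emph{The regularity numbers of all coarsenings} (Theorem \ref{thm:all}). The best possible finite set of multidegrees is $\D_0(M)+E_i$, where $\D_0(M)$ is the set that \cite{SVW} gives for the generators.
\item \emph{The $a$-invariants and the later maximal shifts} (Theorem \ref{thm:class}). We bound the $i$th maximal shift in terms of these numbers. Apart from two evident conditions, the resulting inequalities are the only relations between maximal shifts and $a$-invariants.
\end{enumerate}

Notation is fixed in \S2, and Theorem \ref{thm:main} is proved in \S3. The optimal bounds coming from coarsenings are in \S4, and the relations with $a$-invariants are in \S5. In \S6 we complete Example \ref{ex:intro}, disprove three natural strengthenings of our theorems, and state one question that we leave open.

\section{Preliminaries}

\subsection{Multigraded rings and coarsenings}
Throughout, $S$ is positively $\ZZ^r$-graded in the sense of \cite[Chapter 8]{MiS}, $Q$ is the monoid generated by $\ba_1,\ldots,\ba_n$, and $M\ne0$ is a finitely generated graded module. We put $[n]=\{1,\ldots,n\}$ and $\beta_{i,\ba}(M)=\dim_k\Tor^S_i(M,k)_\ba$.

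A \emph{positive coarsening vector} is a vector $\bv\in\ZZ^r$ with $d_l=\ba_l\cdot\bv>0$ for all $l$. We write $M^{[\bv]}$ for $M$ with the resulting $\ZZ$-grading, $d_I=\sum_{l\in I}d_l$, and $c=c_\bv$. As in \cite{MS,SVW},
\[
\reg_\bv(M)=\{p\in\ZZ : H^j_\m(M^{[\bv]})_q=0\text{ for all }j\ge0\text{ and }q\in p+(1-j)c+\NN c\},
\]
and $\regnum_\bv(M)-1$ is the largest integer outside this set.

\begin{defin}
The set of \emph{irregular degrees} of $M$ is
\[
\Irr_\bv(M)=\{p\in\ZZ : p-c\notin\reg_\bv(M)\}=\bigcup_{j\ge0}\bigl(\Supp H^j_\m(M^{[\bv]})+jc-\NN c\bigr).
\]
We put $\Sigma_\bv(M)=\Irr_\bv(M)\cap\Supp M^{[\bv]}$.
\end{defin}

The set $\Irr_\bv(M)$ is closed under subtracting $c$, and $\Irr_\bv$ turns direct sums into unions. Moreover,
\begin{equation}\label{eq:max}
\max\Irr_\bv(M)=\regnum_\bv(M)+c-1,
\end{equation}
so $\Sigma_\bv(M)$ is finite.

\subsection{Koszul and \v{C}ech complexes}
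Let $R$ be a quotient of $S$ by a proper homogeneous ideal. For homogeneous $f\in R$, let $K(f)$ be the Koszul complex with basis $1,\varepsilon$ and differential $\varepsilon\mapsto f$.

Let $\CC$ be the \v{C}ech complex on $x_1,\ldots,x_n$, placed in homological degrees $0,-1,\ldots,-n$. Thus $H_{-j}(\CC\otimes M)=H^j_\m(M)$. If each homology module of a complex $X$ is killed by a power of $\m$, then the projection $\CC\otimes X\to X$ is a quasi-isomorphism, because inverting any variable makes $X$ exact.

Let $P$ be a complex of graded free $R$-modules with $P_j=0$ for $j<0$, and let $Y$ be any complex of graded modules. The \emph{level} of a nonzero class $z\in H_i(P\otimes Y)_\ba$ is the least $\lambda$ such that $z$ is represented by a cycle $w$ of degree $\ba$ in the subcomplex $P_{\le\lambda}\otimes Y$. The component of such a $w$ in $P_\lambda\otimes Y_{i-\lambda}$ is a cycle for the differential of $Y$. We call its class in $P_\lambda\otimes H_{i-\lambda}(Y)$ the \emph{leading class} of $w$.

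\begin{lem}\label{lem:level}
The leading class is nonzero. In particular, $(P_\lambda\otimes H_{i-\lambda}(Y))_\ba\ne0$.
\end{lem}

\begin{proof}
Otherwise we could subtract from $w$ the boundary of an element of $P_\lambda\otimes Y_{i-\lambda+1}$ and obtain a representative in $P_{\le\lambda-1}\otimes Y$.
\end{proof}

\section{Bounds on syzygies from local cohomology}

The following theorem is the main tool of the paper.

\begin{thm}\label{thm:main}
Let $R$ be a quotient of $S$ by a proper homogeneous ideal, and let $M$ be a finitely generated graded $R$-module.
\begin{enumerate}
\item Let $f_1,\ldots,f_s\in\m R$ be homogeneous elements such that $M/\langle f_1,\ldots,f_s\rangle M$ has finite length. Then for all $i\ge0$,
\[
\Supp\Tor^R_i(M,k)\subseteq\Supp\Tor^R_i(k,k)+\bigcup_{L\subseteq[s]}\Bigl(\Supp H^{|L|}_\m(M)+\sum_{l\in L}\deg f_l\Bigr).
\]
\item Let $R=S$ and let $u_1,\ldots,u_n$ be positive integers. If $\beta_{i,\ba}(M)\ne0$, then there are $I,L\subseteq[n]$, with $|I|=i$ and $u_l>1$ for all $l\in I\cap L$, such that
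\[
\ba-\ba_I-\sum_{l\in L}u_l\ba_l\in\Supp H^{|L|}_\m(M).
\]
\end{enumerate}
\end{thm}

\begin{rmk}
If every $u_l$ equals $1$, then $I$ and $L$ are disjoint and (2) is \eqref{eq:BC}. If $u_l=c_\bv/d_l$, then (2) gives $(\ba-\ba_I)\cdot\bv\in\Irr_\bv(M)$. By \eqref{eq:max} and the inequalities $d_I\le ic_\bv\le is_\bv$, this implies \eqref{eq:SVW}.
\end{rmk}

We need two lemmas. The first is standard.

\begin{lem}\label{lem:split}
Let $(P,\partial)$ be a complex with a homogeneous homotopy $h$ such that $\partial h+h\partial=f$. Then
\[
\rho(y\otimes1)=y,\qquad\rho(y\otimes\varepsilon)=(-1)^jh(y)\qquad(y\in P_j)
\]
defines a split surjection of complexes $\rho\colon P\otimes K(f)\to P$.
\end{lem}

\begin{proof}
The boundary of $y\otimes\varepsilon$ is $\partial y\otimes\varepsilon+(-1)^jfy\otimes1$. The map $\rho$ sends this to $(-1)^j(fy-h\partial y)=(-1)^j\partial hy$, so $\rho$ is a chain map. The chain map $y\mapsto y\otimes1$ is a section.
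\end{proof}

For $f_1,\ldots,f_s$ as in Theorem \ref{thm:main}(1), put
\[
Y^0=\CC\otimes M,\qquad Y^q=K(f_q)\otimes Y^{q-1},\qquad A_q=H_0(Y^q).
\]
Lemma \ref{lem:level}, applied with $P$ the Koszul complex on $f_1,\ldots,f_q$ and $Y=Y^0$, gives
\begin{equation}\label{eq:A}
\Supp A_q\subseteq\bigcup_{L\subseteq[q]}\Bigl(\Supp H^{|L|}_\m(M)+\sum_{l\in L}\deg f_l\Bigr).
\end{equation}

\begin{lem}\label{lem:key}
Let $P^0,\ldots,P^s$ be complexes of graded free $R$-modules in nonnegative homological degrees, with $P^0$ a resolution of $k$. Suppose that for $1\le q\le s$ we have split surjections of complexes $\rho_q\colon P^q\otimes K(f_q)\to P^{q-1}$ that preserve degrees. Put $h_q(y)=\rho_q(y\otimes\varepsilon)$, and assume that $\Tor^R_i(M,k)_\ba\ne0$.
\begin{enumerate}
\item There is an index $q$ with $(P^q_i\otimes A_q)_\ba\ne0$.
\item If $H^0_\m(M)=0$, there is an index $q\ge1$ such that the map
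\[
h_q\otimes1\colon(P^q_i\otimes A_q)_\ba\to P^{q-1}_{i+1}\otimes A_q
\]
is nonzero.
\end{enumerate}
\end{lem}

\begin{proof}
Put $T^q=P^q\otimes Y^q$. Since $\m$ kills the homology of $P^0\otimes M$, we have $H_i(T^0)=\Tor^R_i(M,k)$. The map $\rho_q\otimes1$ is a split surjection
\[
T^q=P^q\otimes K(f_q)\otimes Y^{q-1}\longrightarrow T^{q-1}.
\]
We may therefore choose nonzero classes $z_q\in H_i(T^q)_\ba$, for $0\le q\le s$, with $z_q\mapsto z_{q-1}$. Let $\lambda_q$ be the level of $z_q$ with respect to $P^q$. These numbers have three properties.
\begin{enumerate}
\item[(a)] $\lambda_0\ge i$, and $\lambda_0>i$ if $H^0_\m(M)=0$. Indeed, Lemma \ref{lem:level} gives $H^{\lambda_0-i}_\m(M)\ne0$.
\item[(b)] $\lambda_s\le i$. The Koszul complex of $f_1,\ldots,f_s$ on $M$ has homology of finite length, so it is quasi-isomorphic to $Y^s$. Hence $Y^s$ has no homology in negative degrees, and Lemma \ref{lem:level} applies.
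\item[(c)] $\lambda_{q-1}\le\lambda_q+1$, because $\rho_q$ maps $P^q_{\le\lambda}\otimes K(f_q)$ into $P^{q-1}_{\le\lambda+1}$.
\end{enumerate}
By (b) there is a least $q$ with $\lambda_q\le i$. By (a) and (c) we have $\lambda_q=i$, and also $\lambda_{q-1}=i+1$ if $q\ge1$. Let $w\in P^q_{\le i}\otimes Y^q$ represent $z_q$. Its leading class $\xi$ is a nonzero element of $(P^q_i\otimes A_q)_\ba$, which proves (1).

If $H^0_\m(M)=0$, then $q\ge1$ by (a). Write the component of $w$ in $P^q_i\otimes Y^q$ as $\sum_\alpha y_\alpha\otimes(1\otimes\eta_\alpha+\varepsilon\otimes\eta'_\alpha)$, where the $y_\alpha$ form a basis of $P^q_i$. The image of $w$ in $T^{q-1}$ represents $z_{q-1}$ and lies in $P^{q-1}_{\le i+1}\otimes Y^{q-1}$. Since $\lambda_{q-1}=i+1$, its leading class $\sum_\alpha h_q(y_\alpha)\otimes[\eta'_\alpha]$ is nonzero. This class is obtained from $(h_q\otimes1)(\xi)$ by applying the connecting map
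\[
A_q\to H_{-1}(Y^{q-1}),\qquad[1\otimes\eta+\varepsilon\otimes\eta']\mapsto[\eta'].
\]
Hence $(h_q\otimes1)(\xi)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (1), let every $P^q$ be the minimal free resolution of $k$ over $R$. Multiplication by $f_q$ induces zero on $k$, so it is null-homotopic, and Lemma \ref{lem:split} supplies $\rho_q$. The claim follows from Lemma \ref{lem:key}(1) and \eqref{eq:A}.

For (2), take $f_l=x_l^{u_l}$, and let $P^q$ be the Koszul complex on the variables indexed by
\[
V_q=\{l\in[n] : l>q\text{ or }u_l>1\},
\]
with exterior generators $e_l$. If $u_q=1$, then $V_{q-1}$ is the disjoint union of $V_q$ and $\{q\}$, and we take for $\rho_q$ the isomorphism $P^q\otimes K(x_q)\cong P^{q-1}$. If $u_q>1$, then $P^q=P^{q-1}$, and we apply Lemma \ref{lem:split} with $h(y)=x_q^{u_q-1}e_q\wedge y$.

Lemma \ref{lem:key}(1) gives an index $q$ and a set $I\subseteq V_q$ with $|I|=i$ and $\ba-\ba_I\in\Supp A_q$. Then \eqref{eq:A} gives the required set $L\subseteq[q]$. Every $l\in I\cap L$ lies in $V_q\cap[q]$, so $u_l>1$.
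\end{proof}

\section{Optimal bounds from positive coarsening vectors}

\subsection{The regularity set of one coarsening}
The case $i=0$ of part (1) below is due to Maclagan and Smith \cite[Theorem 5.4]{MS}.

\begin{thm}\label{thm:set}
Let $\bv$ be a positive coarsening vector, let $i\ge0$, and let $m\in\ZZ$.
\begin{enumerate}
\item If $\beta_{i,m}(M^{[\bv]})\ne0$, then $m-d_I\in\Sigma_\bv(M)$ for some $I\subseteq[n]$ with $|I|=i$.
\item If moreover $H^0_\m(M)=0$, then there are $I$ with $|I|=i$ and $l\notin I$ such that
\[
m-d_I+\nu d_l\in\Sigma_\bv(M)\qquad\text{for all integers }0\le\nu<c/d_l.
\]
\end{enumerate}
Both statements are optimal. If $(i,m)$ satisfies the conclusion of (1), there is a finitely generated $\ZZ^r$-graded module $N$ with
\[
\reg_\bv(N)=\reg_\bv(M),\qquad\Supp N^{[\bv]}=\Supp M^{[\bv]},\qquad\beta_{i,m}(N^{[\bv]})\ne0.
\]
If $H^0_\m(M)=0$ and $(i,m)$ satisfies the conclusion of (2), then $N$ can be chosen with $H^0_\m(N)=0$.
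\end{thm}

\begin{proof}
To prove (1) and (2) we use the $\ZZ$-grading, and we may extend $k$ to an infinite field. As in \cite{EG} and \cite[Proposition 3.1]{MS}, we cut by general forms. Let $W$ be the span of $x_1^{c/d_1},\ldots,x_n^{c/d_n}$. A prime other than $\m$ meets $W$ in a proper subspace. So $W$ has a basis $f_1,\ldots,f_n$ in which each $f_q$ avoids all associated primes of $M/\langle f_1,\ldots,f_{q-1}\rangle M$ other than $\m$.

The Koszul homology modules $H_t(f_1,\ldots,f_q;M)$ with $t>0$ then vanish after localizing at any prime other than $\m$, so they have finite length. The spectral sequence
\[
H^j_\m\bigl(H_t(f_1,\ldots,f_q;M)\bigr)\Longrightarrow H_{t-j}(Y^q)
\]
therefore gives $A_q=H^0_\m(M/\langle f_1,\ldots,f_q\rangle M)$, which is a subquotient of $M$. Every $f_l$ has degree $c$, so \eqref{eq:A} gives $\Supp A_q\subseteq\Irr_\bv(M)$. Thus
\[
\Supp A_q\subseteq\Sigma_\bv(M)\qquad\text{for all }q.
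\]

Let every $P^q$ be the Koszul complex on $x_1,\ldots,x_n$. If $f_q=\sum_l\gamma_lx_l^{c/d_l}$, define $\rho_q$ by Lemma \ref{lem:split}, with $h$ the exterior multiplication by $\sum_l\gamma_lx_l^{c/d_l-1}e_l$. Now (1) follows from Lemma \ref{lem:key}(1).

If $H^0_\m(M)=0$, Lemma \ref{lem:key}(2) gives an element $\sum_{|I|=i}e_I\otimes\alpha_I$, with $\alpha_I\in(A_q)_{m-d_I}$, that is not killed by $h\otimes1$. Hence $x_l^{c/d_l-1}\alpha_I\ne0$ for some $I$ and some $l\notin I$. The elements $x_l^\nu\alpha_I\in A_q$ with $0\le\nu<c/d_l$ are then all nonzero, which proves (2).

For optimality, put $p=m-d_I$ and choose $\bb\in\Supp M$ with $\bb\cdot\bv=p$. In case (1) take $N=M\oplus k(-\bb)$. The new summand has an $i$th syzygy of $\bv$-degree $m$. Its irregular degrees form the set $p-\NN c$, which is contained in $\Irr_\bv(M)$.

In case (2) take $N=M\oplus B$, where $B=(S/\langle x_j : j\ne l\rangle)(-\bb)$. Since $l\notin I$, the module $B$ has an $i$th syzygy of $\bv$-degree $m$. Its only local cohomology is $H^1_\m(B)$, in the $\bv$-degrees $p-\nu d_l$ with $\nu\ge1$. Hence
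\[
\Irr_\bv(B)=\{p+\nu d_l : 0\le\nu<c/d_l\}-\NN c\subseteq\Irr_\bv(M).
\]
Finally, the form $f_1$ above is a nonzerodivisor of degree $c$, so $\Supp M^{[\bv]}$ is closed under adding $c$. It therefore contains $p+\NN d_l=\Supp B^{[\bv]}$.
\end{proof}

\subsection{The regularity numbers of all coarsenings}
Fix a finite union $U$ of translates of $Q$ that contains $\Supp M$. The strongest bound in \cite[\S3.3]{SVW} is the finite set $\D_i(M)$ of all $\ba\in U$ that satisfy \eqref{eq:SVW} for every positive coarsening vector. By \eqref{eq:max},
\[
\D_0(M)=\{\bb\in U : \bb\cdot\bv\le\max\Irr_\bv(M)\text{ for all }\bv\}.
\]

\begin{thm}\label{thm:all}
For all $i\ge0$,
\[
\Supp\Tor^S_i(M,k)\subseteq\D_0(M)+E_i\subseteq\D_i(M).
\]
There is a finitely generated module $N$ with $\Supp N\subseteq U$ and $\regnum_\bv(N)=\regnum_\bv(M)$ for all $\bv$, such that $\Supp\Tor^S_i(N,k)=\D_0(M)+E_i$ for all $i$.
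\end{thm}

\begin{proof}
We refine the argument that gives \eqref{eq:BC}. Suppose that $\beta_{i,\ba}(M)\ne0$. Call $J\subseteq[n]$ \emph{active} if $H^{|J|-i}_\m(M)_{\ba-\ba_J}\ne0$. Let $P$ be the Koszul complex on the variables, and let $P'$ be the subcomplex spanned by those $e_I$ for which $I$ is contained in an active set.

Lemma \ref{lem:level} gives $H_i((P/P')\otimes\CC\otimes M)_\ba=0$. Hence the map
\[
H_i(P'\otimes\CC\otimes M)_\ba\longrightarrow H_i(P\otimes\CC\otimes M)_\ba\cong H_i(P\otimes M)_\ba\ne0
\]
is surjective. It factors through $H_i(P'\otimes M)_\ba$, so $(P'_i\otimes M)_\ba\ne0$. Thus there are an active set $J$ and a subset $I\subseteq J$ with $|I|=i$ such that $\bb=\ba-\ba_I$ lies in $\Supp M$. For every $\bv$,
\[
\bb\cdot\bv\le(\ba-\ba_J)\cdot\bv+(|J|-i)c_\bv,
\]
and the right side belongs to $\Irr_\bv(M)$ because $J$ is active. So $\bb\in\D_0(M)$, which proves the first inclusion.

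The second inclusion holds because $U+E_i\subseteq U$ and $d_I\le is_\bv$. For the last assertion take $N=M\oplus\bigoplus_{\bb\in\D_0(M)}k(-\bb)$, and note that $\max\Irr_\bv(k(-\bb))=\bb\cdot\bv$.
\end{proof}

\begin{rmk}
By \cite[Theorem 3.12]{SVW}, finitely many coarsening vectors compute $\D_0(M)$. The same vectors therefore give the optimal bound in every homological degree.
\end{rmk}

\section{Connections with $a$-invariants}

In this section $S$ is $\ZZ$-graded with weights $0<d_1\le\cdots\le d_n$, so the results apply to each coarsening of a multigraded module. Put $w_m=d_1+\cdots+d_m$ and $w_0=0$. With the convention $\max\emptyset=-\infty$, the maximal shifts and the $a$-invariants of $M$ are
\[
t_i(M)=\max\Supp\Tor^S_i(M,k),\qquad a^j(M)=\max\Supp H^j_\m(M).
\]
It is convenient to use $b_p(M)=a^{n-p}(M)+w_n$. By local duality, $-b_p(M)$ is the least degree in which $\Ext^p_S(M,S)$ is nonzero.

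In these terms \eqref{eq:BC} gives $t_i\le\max_m(b_{i+m}-w_m)$. The next theorem sharpens this inequality and shows that nothing more is true.

\begin{thm}\label{thm:class}
Let $t_0,\ldots,t_n,b_0,\ldots,b_n\in\ZZ\cup\{-\infty\}$, with $t_0$ finite. There is a finitely generated graded module $M$ with $t_i(M)=t_i$ and $b_i(M)=b_i$ for all $i$ if and only if the following hold for all $i$.
\begin{enumerate}
\item If $t_i$ is finite, then so are $t_0,\ldots,t_{i-1}$.
\item $b_i\le t_i$.
\item $\displaystyle t_i\le\max_{0\le m\le n-i}\Bigl(\min\bigl\{b_{i+m},\ t_{i+j}+w_{m-j}\ (1\le j\le m)\bigr\}-w_m\Bigr)$.
\end{enumerate}
In that case $M$ can be taken to be a direct sum of shifted monomial complete intersections.
\end{thm}

\begin{proof}
Let $F$ be the minimal free resolution of a module $M$, and let $G=\Hom_S(F,S)$. Condition (1) is clear. For $0\le l\le n$ put $G_{(l)}=G/\langle x_1,\ldots,x_l\rangle G$, and let $\tau(p,l)$ be the largest integer $e$ with $H^p(G_{(l)})_{-e}\ne0$, or $-\infty$ if there is none. Then
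\[
\tau(p,0)=b_p,\qquad\tau(p,l)\le t_p,\qquad\tau(p,n)=t_p.
\]
The inequality holds because $G^p$ vanishes in degrees below $-t_p$, and the last equality holds by minimality. This gives (2).

Multiplication by $x_l$ on $G_{(l-1)}$ is injective and yields the exact sequence
\[
H^p(G_{(l-1)})\to H^p(G_{(l)})\to H^{p+1}(G_{(l-1)})(-d_l).
\]
So at least one of the inequalities
\[
\tau(p,l)\le\tau(p,l-1),\qquad\tau(p,l)+d_l\le\tau(p+1,l-1)
\]
holds. Suppose that $t_i$ is finite. Starting from $\tau(i,n)=t_i$, apply one of these inequalities for $l=n,n-1,\ldots,1$ in turn. Let $l_1>\cdots>l_m$ be the indices at which the second one is used. Then
\[
t_i+d_{l_1}+\cdots+d_{l_j}\le\tau(i+j,l_j-1)\le t_{i+j}\qquad(1\le j\le m),
\]
and $t_i+d_{l_1}+\cdots+d_{l_m}\le b_{i+m}$. In particular $i+m\le n$. Since $l_j\ge m-j+1$ for each $j$, we have $d_{l_1}+\cdots+d_{l_j}\ge w_m-w_{m-j}$. This proves (3).

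For the converse, fix a large integer $N$. For $i+m\le n$ and $e\in\ZZ$, let $B(i,m,e)$ be the module
\[
S/\langle x_1,\ldots,x_m,x_{m+1}^N,\ldots,x_{m+i}^N\rangle,
\]
shifted so that its $i$th maximal shift is $e$. From the Koszul resolution, $B=B(i,m,e)$ has projective dimension $i+m$, and
\[
t_p(B)\le e-N\quad(p<i),\qquad t_{i+j}(B)=e+w_m-w_{m-j}\quad(0\le j\le m).
\]
The only finite $b_p(B)$ is $b_{i+m}(B)=e+w_m$.

For each finite $t_i$, choose $m_i$ attaining the maximum in (3), and set
\[
M=\bigoplus_{t_i\text{ finite}}B(i,m_i,t_i)\ \oplus\bigoplus_{b_i\text{ finite}}B(i,0,b_i).
\]
Every summand $B$ satisfies $t_p(B)\le t_p$ and $b_p(B)\le b_p$ for all $p$. For $p<i$ this follows from (1) and (2) once $N$ is large. For $p\ge i$ it follows from (3) for the first family and from (2) for the second. Each finite $t_i$ and each finite $b_i$ is attained by its own summand, so $M$ has the prescribed invariants.
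\end{proof}

In the standard grading it is well known that the maximal shifts increase strictly up to the codimension. The proof in \cite[Proposition 2.2]{Mc} also uses the dual of the resolution. The exact weighted form is as follows.

\begin{cor}
If $M$ has codimension $g$, then $t_{i+1}(M)-t_i(M)\ge d_{g-i}$ for $0\le i<g$. Every sequence of integers $t_0,\ldots,t_g$ satisfying these inequalities is the sequence of maximal shifts of a Cohen--Macaulay module of codimension $g$.
\end{cor}

\begin{proof}
We have $b_p(M)=-\infty$ for $p<g$, so the maximum in (3) is attained at some $m\ge g-i$. The term $j=1$ gives $t_{i+1}-t_i\ge d_m\ge d_{g-i}$.

Conversely, put $b_g=t_g$, and set all the remaining invariants equal to $-\infty$. The numbers $t_i+w_{g-i}$ are nondecreasing in $i$, so (3) holds with $m=g-i$. The resulting module has local cohomology only in cohomological degree $n-g$.
\end{proof}

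For instance, take weights $(1,10)$ and a module of finite length with $t_1=10$ and $t_2=100$. Then \eqref{eq:BC} gives $t_0\le89$, and strict increase gives $t_0\le9$. The optimal bound is $t_0\le0$.

\section{Examples and counterexamples}

\subsection{Regularity sets}
We begin with the computation promised in the introduction.

\begin{ex}\label{ex:computation}
The module of Example \ref{ex:intro} has support $\NN$ and fits into an exact sequence
\[
0\to(k[y,z]/\langle y^N\rangle)(-1)\to M\to k[x_2,y,z]\to0.
\]
So $H^1_\m(M)$ has support $\{1+\nu c : \nu\le N-2\}$, the module $H^3_\m(M)$ is nonzero exactly in degrees at most $-2c-1$, and there is no other local cohomology. With $\bv=1$,
\[
\Sigma_\bv(M)=\{0,\ldots,c-1\}\cup\{1+\nu c : 0\le\nu\le N-1\}.
\]
Theorem \ref{thm:set} places the first syzygies in $\Sigma_\bv(M)+\{1,c\}$. This set has at most $2(N+c)$ elements, and those above $2c-1$ are congruent to $1$ or $2$ modulo $c$. In contrast, $s_\bv=2c-2$, so \eqref{eq:SVW} allows all degrees from $0$ to $(N+1)c-1$. Since $2\in E_2$, the bound \eqref{eq:BC} allows $3+\nu c$ for all $\nu\le N-2$.
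\end{ex}

In Theorem \ref{thm:all} a single set $I$ serves all coarsening vectors. The same cannot be required in Theorem \ref{thm:set}.

\begin{ex}
Let $S=k[x,y]$ with $\deg(x)=(1,0)$ and $\deg(y)=(0,1)$. The ideal $M=\langle x^2,y^2\rangle$ has a first syzygy of degree $\ba=(2,2)$. For $\bv=(3,1)$ we have $c=3$. The module $H^1_\m(M)=S/M$ has $\bv$-degrees $0,1,3,4$, and $H^2_\m(M)$ has $\bv$-degrees at most $-4$. Hence $(\ba-\deg x)\cdot\bv=5$ is not in $\Irr_\bv(M)$. By symmetry, $\bv=(1,3)$ rules out $\ba-\deg y$.
\end{ex}

Parts (1) and (2) of Theorem \ref{thm:set} suggest a pattern. For a module of depth two, one might expect distinct $l,l'\notin I$ such that all the degrees $m-d_I+\nu d_l+\nu'd_{l'}$, with $0\le\nu<c/d_l$ and $0\le\nu'<c/d_{l'}$, are irregular. This is false.

\begin{ex}
Take weights $(20,15,12)$, so that $c=60$. Let $M$ be the fractional ideal generated by $1$, $x_1/x_2$, $x_2/x_3$, $x_3/x_1$. It has a minimal generator of degree $0$. The ideal $x_1x_2x_3M$ has codimension two and is generated by the maximal minors of
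\[
\begin{pmatrix}x_1&x_2&0&0\\ x_2&0&x_3&0\\ x_3&0&0&x_1\end{pmatrix}.
\]
So $M$ has depth two by the Hilbert--Burch theorem.

The degree of a Laurent monomial modulo $60$ determines its exponents modulo $(3,4,5)$, and all exponents occurring in $M$ are at least $-1$. Hence the part of $M$ in degrees congruent to $5$ is the free module generated by $x_1/x_2$ over $k[x_1^3,x_2^4,x_3^5]$. Local cohomology may be computed over this subring. In this residue class it consists of $H^3_\m$ alone, with top degree $5-3c$. Therefore $65=d_1+3d_2$ is not irregular. In the same way, $x_2/x_3$ and $x_3/x_1$ show that $63=d_2+4d_3$ and $52=d_3+2d_1$ are not irregular. For $i=m=0$ this rules out all three pairs $\{l,l'\}$.
\end{ex}

\begin{rmk}
One question remains. For a syzygy of multidegree $\ba$, Theorem \ref{thm:set} gives a set $I$ such that $(\ba-\ba_I)\cdot\bv$ is irregular and lies in $\Supp M^{[\bv]}$. When $r>1$, we do not know whether $I$ can always be chosen so that $\ba-\ba_I$ also lies in the set $U$ of \S4.2.
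\end{rmk}

\subsection{Dependence on the characteristic}
The multigraded counterparts of $t_i(M)$ and $a^j(M)$ are the sets
\begin{equation}\label{eq:down}
\Supp\Tor^S_i(M,k)-Q\qquad\text{and}\qquad\Supp H^j_\m(M)-Q.
\end{equation}
The criterion of Theorem \ref{thm:class} does not depend on the field. No such criterion exists for the sets \eqref{eq:down}.

\begin{ex}
Give $S=k[x_1,\ldots,x_6]$ the fine $\ZZ^6$-grading. Write $\one_\sigma$ for the indicator vector of $\sigma\subseteq[6]$, $x_\sigma=\prod_{l\in\sigma}x_l$, and $\one=\one_{[6]}$. If $N$ has finite length and $M=\Hom_k(N,k)$, then self-duality of the Koszul complex gives
\[
\beta_{i,\ba}(M)=\beta_{6-i,\one-\ba}(N).
\]

Let $X$ be the six-vertex triangulation of the real projective plane, and let $k$ have characteristic $2$. Put
\[
J=\langle x_{[6]\setminus\sigma} : \sigma\in X\rangle,\qquad N=S/(J+\langle x_1^2,\ldots,x_6^2\rangle),\qquad M=\Hom_k(N,k).
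\]
In degrees at most $\one$, the Betti numbers of $N$ are those of $S/J$. By Hochster's formula \cite[Corollary 1.40]{MiS},
\[
\beta_{p,\one-\one_\sigma}(S/J)=\dim_k\widetilde H_{p-2}(\link_X\sigma;k)\qquad(p\ge1).
\]
Taking $p=4$ and $p=1$, we find that:
\begin{enumerate}
\item[(i)] $\mathbf 0$ is a maximal element of $\Supp\Tor^S_2(M,k)$;
\item[(ii)] if $\Tor^S_5(M,k)$ is nonzero in some degree $\ba\ge\one_\sigma$, then $\sigma\in X$.
\end{enumerate}
Properties (i) and (ii), and the property of having finite length, depend only on the sets \eqref{eq:down}.

Suppose that a module $M'$ over a field of characteristic other than $2$ had these three properties. Let $Z$ be the first syzygy module of $\Hom_k(M',k)$. By (ii), $Z_{\one-\one_\sigma}=0$ for $\sigma\notin X$. Since $Z$ is torsion-free, multiplication by $x_\sigma$ embeds $Z_{\one-\one_\sigma}$ in $Z_\one$. These maps embed the degree $\one$ part of the Koszul complex of $Z$ into the augmented chain complex of $X$ with coefficients in $Z_\one$. In this characteristic $X$ has no nonzero $2$-cycles. Hence $\beta_{2,\mathbf 0}(M')=\beta_{3,\one}(Z)=0$, contradicting (i).
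\end{ex}

\end{document}
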